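\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\fix{\operatorname{Fix}}
\def\adim{\operatorname{adim}}
\def\sadim{\operatorname{sadim}}
\def\tdim{\operatorname{tdim}}
\def\aut{\operatorname{Aut}}
\def\bir{\operatorname{Bir}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Lie{\operatorname{Lie}}
\def\Fr{\operatorname{Fr}}
\def\trdeg{\operatorname{trdeg}}
\def\tr{\mathrm{tr}}
\def\kb{\overline k}
\def\Ga{\mathbb G_a}
\def\I{\mathcal I}
\def\dto{\dashrightarrow}

\begin{document}

\title[Invariant rational functions under correspondences]{On invariant rational functions under families of correspondences}
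\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety carrying an arbitrary family of correspondences, over an arbitrary field on which the dynamics may act nontrivially. It is shown that $X$ has a largest quotient whose dynamics comes from an algebraic group action, and that every invariant rational function on a product $X\times Y$ is pulled back from the product of these quotients. The equality of stabilised algebraic dimension and translation dimension, proved by Bell, Moosa and Satriano for one rational map over an algebraically closed field, follows in this generality. For one rational self-map in dimension $d\geq 2$, both quantities are shown to equal $\adim(X^d)-\adim(X^{d-1})$. In characteristic zero no smaller power suffices in general, while in positive characteristic the square does.
\end{abstract}

\maketitle

\section{Introduction}
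\noindent
A dominant rational map $\phi:X\dto X$ may acquire new invariant rational functions when it is multiplied by a second map $\psi:Y\dto Y$. Bell, Moosa and Satriano~\cite{bms} proved that, over an algebraically closed field, the largest possible number of new independent invariants is the largest dimension of an equivariant image of $X$ on which $\phi$ acts as an element of an algebraic group. We improve this theorem in three ways. We allow any family of correspondences over any base field. We identify the invariants themselves, and not only their number. And, in the original setting, we find the least cartesian power of $X$ that always computes this number.

Fix a field $k$ and a family $(\sigma_\gamma)_{\gamma\in\Gamma}$ of endomorphisms of $k$, with common fixed field $C$. The set $\Gamma$ is arbitrary and no commutation is assumed. The case where every $\sigma_\gamma$ is the identity is called {\em autonomous}. We write $X^\sigma$ for the base change of $X$ along $\sigma$.

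\begin{definition}
A {\em system} is a geometrically integral variety $X$ over $k$ together with geometrically integral closed subvarieties $Z_\gamma\subseteq X\times X^{\sigma_\gamma}$, for $\gamma\in\Gamma$, each dominating both factors. The projections give two embeddings $k(X)\to k(Z_\gamma)$,
$$s_\gamma(f)=f\circ\operatorname{pr}_1,\qquad t_\gamma(f)=f^{\sigma_\gamma}\circ\operatorname{pr}_2.$$
The field of {\em invariant rational functions} is
$$\fix(X):=\{f\in k(X):s_\gamma(f)=t_\gamma(f)\text{ for all }\gamma\in\Gamma\}.$$
\end{definition}

Taking the $Z_\gamma$ to be graphs, one obtains the dynamical systems of~\cite{bms}, actions of arbitrary semigroups by dominant rational maps, and the rational $\sigma$-varieties of~\cite{km}. Invariant functions of correspondences are considered in~\cite{bmt}.

Products of systems are formed by multiplying the correspondences with the same index. A {\em quotient} of $X$ is the target of a dominant rational map $X\dto X'$, equipped with the closures of the images of the $Z_\gamma$. We work up to birational equivalence, so quotients correspond to intermediate fields of $k(X)/k$, and $\fix(X')=\fix(X)\cap k(X')$. The next two definitions extend those of~\cite{bms}.

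\begin{definition}
The {\em algebraic dimension} of $X$ is $\adim(X):=\trdeg(\fix(X)/C)$. The {\em stabilised algebraic dimension}, $\sadim(X)$, is the maximum over all systems $Y$ of
$$\adim(X\times Y)-\adim(Y).$$
\end{definition}

\begin{definition}
\label{def:tr}
A {\em presentation} of $X$ consists of an algebraic group $H$ acting on a variety $F$, all over $C$, elements $h_\gamma\in H(k)$, and a birational identification of $X$ with an irreducible component of $F_k$ under which each $Z_\gamma$ is the graph of $x\mapsto h_\gamma x$. We call $X$ {\em translational} if the system $X_{\kb}$ has a presentation. The {\em translation dimension}, $\tdim(X)$, is the maximum dimension of a translational quotient of $X$.
\end{definition}

Here each $\sigma_\gamma$ has been extended to the algebraic closure $\kb$, by the identity in the autonomous case. The proof of Theorem~\ref{A} shows that the choice of extensions is immaterial. An autonomous system is translational exactly when its correspondences are, birationally, the graphs of $k$-points of one algebraic group acting on $X$ over $k$ (Proposition~\ref{auto}). So the definition agrees with that of~\cite{bms}.

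For systems $X$ and $Y$, we write
$$\I(X/Y):=k(Y)\cdot\fix(X\times Y)\subseteq k(X\times Y)$$
for the field generated over $k(Y)$ by the invariants of the product. Our main result is proved in Section~\ref{sect:proof}.

\begin{introthm}
\label{A}
Every system $X$ has a quotient $X_\tr$ with the following properties.
\begin{itemize}
\item[(a)] $X_\tr$ is translational, and every translational quotient of $X$ factors through it.
\item[(b)] $\fix(X\times Y)=\fix(X_\tr\times Y_\tr)$ for every system $Y$.
\item[(c)] $\I(X/X^m)=k(X_\tr\times X^m)$ for all sufficiently large $m$.
\item[(d)] If the $Z_\gamma$ are graphs of rational maps, then $k(X_\tr)$ is relatively algebraically closed in $k(X)$.
\end{itemize}
In particular, $\sadim(X)=\tdim(X)=\dim X_\tr$.
\end{introthm}

By (c), the maximum defining $\sadim(X)$ is attained at a power of $X$. For one rational self-map it is therefore the quantity defined in~\cite{bms}, and the main theorem of that paper is a special case. By (d), a system of rational maps has $\sadim(X)=\dim X$ if and only if it is translational, which extends \cite[Corollary~A]{bms}. The correspondence $y^2=x^2+1$ on $\mathbb A^1_{\mathbb C}$ shows that (d) needs its hypothesis.

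It is natural to ask how large $m$ has to be in (c). For one rational self-map, the square detects whether $\sadim(X)$ is positive \cite[Corollary~B]{bms}, and it computes $\sadim(X)$ for translations with no nonconstant invariants. In general the square is not enough. The optimal bound is as follows.

\begin{introthm}
\label{B}
Let $X$ be an autonomous system of dimension $d$, given either by $r\geq1$ commuting dominant rational maps or by one correspondence (in which case $r:=1$). Set $N=\max\{2,d+r-1\}$ in characteristic zero, and $N=\max\{2,d\}$ in positive characteristic. Then, for all $n\geq N$,
\begin{itemize}
\item[(i)] $\I(X/X^{n-1})=k(X_\tr\times X^{n-1})$, and
\item[(ii)] $\sadim(X)=\tdim(X)=\adim(X^n)-\adim(X^{n-1})$.
\end{itemize}
In positive characteristic {\rm(ii)} holds for all $n\geq 2$.

If $k$ is algebraically closed and not algebraic over a finite field, then for all $d\geq2$ and $r\geq1$ there is such a system for which {\rm(i)} fails at $n=N-1$. In characteristic zero {\rm(ii)} fails there too.
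\end{introthm}

For two noncommuting maps no such bound exists (Remark~\ref{nobound}). One can still bound the power needed to detect positivity.

\begin{introcor}
\label{C}
A system $X$ of dimension $d$ has $\sadim(X)>0$ if and only if $\adim(X^{d+3})>0$. For every $d\geq 1$ and in every characteristic, $d+3$ cannot be lowered, even for one rational map over an algebraically closed difference field.
\end{introcor}

It is remarked in~\cite{bms} that algebraic dimension does not see Frobenius maps. Nonautonomous correspondences allow us to treat these as well, and it turns out that no stabilisation is needed.

\begin{introcor}
\label{D}
Let $k$ be algebraically closed of characteristic $p>0$, and let $q>1$ be a power of $p$. For a dominant rational map $\phi:X\dto X$, let $\adim_q(X,\phi)$ be the transcendence degree of $\{f\in k(X):f\circ\phi=f^q\}$ over $\mathbb F_q$. Then
$$\adim_q(X\times Y,\phi\times\psi)=\adim_q(X,\phi)+\adim_q(Y,\psi).$$
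\end{introcor}

The closest earlier work after~\cite{bms} is that of Kamensky and Moosa~\cite{km}, which concerns one rational map over an algebraically closed difference field of characteristic zero. They show that if $\sadim(X)>0$ then $X$ has a positive-dimensional isotrivial image, they prove that binding groups of isotrivial systems are algebraic, and they obtain the bound of Corollary~\ref{C} in that setting. They leave open the sharpness of the bound, and defer positive characteristic and Frobenius twists to future work. The link between translations and internality to the fixed field goes back to Chatzidakis and Hrushovski~\cite{ch1,ch2}. As in~\cite{km}, Corollary~\ref{C} uses the Borovik--Cherlin bound for algebraic groups. This is due to Freitag and Moosa~\cite{fm} in characteristic zero, and is proved in general in the preprint~\cite{kr} of Karhum\"aki and Ramsey. Nothing else here depends on it. Part (b) of Theorem~\ref{A} is an analogue of the classical fact that the invariant functions on a product of ergodic systems come from the Kronecker factors.

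The proof in~\cite{bms} places the iterates of a map in one algebraic family. We study instead the invariant function $\theta$ on $X\times Y$ itself. We first pass to the smallest quotients of $X$ and $Y$ on which $\theta$ is defined, as in a canonical base argument. The birational isomorphisms between conjugates of the triple $(X,Y,\theta)$ then have bounded degree, so they fit into a definable groupoid. The isomorphism class of the triple is defined over $C$, and this produces a presentation. The use of definable groupoids to describe internality is an idea of Hrushovski~\cite{hr}. We need only the elementary model theory of algebraically closed fields, and no theory of difference-closed fields.

Section~\ref{sect:ad} contains the field theory. In Section~\ref{sect:tr} we produce invariants of translational systems and prove a criterion for being translational. Theorem~\ref{A} and Corollary~\ref{D} are proved in Section~\ref{sect:proof}, and Theorem~\ref{B} and Corollary~\ref{C} in Section~\ref{sect:powers}.

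\section{Algebraic dimension}
\label{sect:ad}
\noindent
Varieties are geometrically reduced, and algebraic groups are smooth but possibly disconnected. Stabilisers and kernels of actions are scheme-theoretic, and {\em faithful} means that the kernel is trivial. We fix an algebraically closed field $\Omega\supseteq\kb$ of cardinality greater than $|k|+\aleph_0$, and call a subfield {\em small} if its cardinality is at most $|k|+\aleph_0$. Generic points are taken in $\Omega$. Embeddings of small subfields into $\Omega$ extend to automorphisms of $\Omega$.

In this section $X$ and $Y$ are systems, $K=k(X)$, $L=k(Y)$, and $KL=k(X\times Y)$. For intermediate fields $k\subseteq K'\subseteq K$ and $k\subseteq L'\subseteq L$, linear disjointness gives
\begin{equation}
\label{cap}
K'L\cap KL'=K'L'.
\end{equation}

\subsection{Base extension}
The following standard facts about difference fields remain true for systems.

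\begin{lemma}
\label{ld}
Algebraic dimension is finite, and
\begin{itemize}
\item[(a)] $\adim(X\times Y)-\adim(Y)=\trdeg(\I(X/Y)/L)$,
\item[(b)] $\adim(X_{\kb})=\adim(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that $\fix(X\times Y)$ and $L$ are linearly disjoint over $\fix(Y)$. Taking $Y$ to be a point, this gives $\adim(X)=\trdeg(k\fix(X)/k)\leq\dim X$, and in general it gives (a).

Suppose $c_0=\sum_{i=1}^n a_ic_i$, where $a_i\in L$, all the $c_i$ are invariant, and $c_1,\dots,c_n$ are linearly independent over $L$. We must show that the $a_i$ are invariant. Fix $\gamma$, and let $M'$ be the function field of the $\gamma$th correspondence of $Y$. Then
$$\sum_{i=1}^n\big(s_\gamma(a_i)-t_\gamma(a_i)\big)s_\gamma(c_i)=0.$$
As $s_\gamma(K)$ is linearly disjoint from $M'$ over $k$, the field $s_\gamma(KL)$ is linearly disjoint from $M'$ over $s_\gamma(L)$. So $s_\gamma(c_1),\dots,s_\gamma(c_n)$ are linearly independent over $M'$, and $s_\gamma(a_i)=t_\gamma(a_i)$.

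For (b), let $c\in\fix(X_{\kb})\subseteq K\otimes_k\kb$ have minimal polynomial $\mu$ over $K$. Put $M=k(Z_\gamma)$. In $M\otimes_k\kb$, the fields $M$ and $s_\gamma(K)\otimes_k\kb$ are linearly disjoint over $s_\gamma(K)$. So $s_\gamma(\mu)$ is the minimal polynomial of $s_\gamma(c)$ over $M$. The polynomial $t_\gamma(\mu)$ is monic of the same degree and has the root $t_\gamma(c)=s_\gamma(c)$, so $s_\gamma(\mu)=t_\gamma(\mu)$. Thus $\fix(X_{\kb})$ is algebraic over $\fix(X)$. Applying this both to $X$ and to a point gives (b).
\end{proof}

\subsection{The support of a function on a product}
The next lemma involves no dynamics.

\begin{lemma}
\label{supp}
Let $\theta$ be a finite tuple from $KL$. There is a smallest intermediate field $k\subseteq K_\theta\subseteq K$ such that $\theta$ lies in $K_\theta L$. Define $L_\theta$ symmetrically.
\begin{itemize}
\item[(a)] The tuple $\theta$ lies in $K_\theta L_\theta$. The field $K_\theta$ is unchanged if $X$ and $Y$ are replaced by geometrically integral varieties dominating them.
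\item[(b)] The formation of $K_\theta$ commutes with extension of the base field.
\item[(c)] For $m$ large and $(x,y_1,\dots,y_m)$ generic in $X\times Y^m$, identifying $K$ with $k(x)$, we have
$$K_\theta\subseteq k\big(y_1,\dots,y_m,\theta(x,y_1),\dots,\theta(x,y_m)\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
We may take $Y$ affine, with coordinate ring $R$. Write $\theta=(\theta_1,\dots,\theta_n)$ and consider the $K$-subspace
$$W=\{(u_1,\dots,u_n,v)\in K\otimes_kR^{n+1}:u_j=\theta_jv\text{ for all }j\}.$$
If $\theta$ lies in $K'L$, then clearing denominators shows that $W$ is defined over $K'$. Conversely, a nonzero $K'$-rational element of $W$ exhibits $\theta$ as a tuple from $K'L$.

Now recall that a subspace has a smallest field of definition. Fix a $k$-basis of $R^{n+1}$, and a subset of it that gives a $K$-basis modulo $W$. The coefficients expressing the remaining basis vectors in terms of this subset, modulo $W$, generate that field over $k$. This is $K_\theta$. The coefficients do not change when scalars are extended. This proves (b), and shows that $K_\theta$ is unchanged when $K$ is enlarged. The rest of (a) follows from~\eqref{cap}.

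For (c), take independent generic points $y_1,y_2,\dots$ of $Y$ over $K=k(x)$, and let $\widetilde K=K(y_1,y_2,\dots)$. A nonzero element of $\widetilde K\otimes_kR$ involves only finitely many $y_i$ in its coefficients, so it cannot vanish at all the $y_i$. Hence $\widetilde K\otimes_KW$ is cut out by the linear equations
$$u_j(y_i)=\theta_j(x,y_i)\,v(y_i)\qquad(i\geq1,\ 1\leq j\leq n).$$
It is therefore defined over the field generated over $k$ by all the $y_i$ and $\theta(x,y_i)$, which must then contain $K_\theta$. As $K_\theta$ is finitely generated over $k$, finitely many $i$ suffice.
\end{proof}

Let $X_\theta$ and $Y_\theta$ be the quotients with function fields $K_\theta$ and $L_\theta$.

\begin{lemma}
\label{birat}
If $\theta$ is a tuple from $\fix(X\times Y)$, then the correspondences of $X_\theta$ and $Y_\theta$ are graphs of birational maps.
\end{lemma}

\begin{proof}
Fix $\gamma$, and put $M=k(Z_\gamma)$. Then $\eta:=s_\gamma(\theta)=t_\gamma(\theta)$ is a tuple of rational functions on the product of the $\gamma$th correspondences of $X$ and $Y$. Computing $M_\eta$ from each expression, by Lemma~\ref{supp}(a) and (b), we get
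$$\operatorname{pr}_1^*k(X_\theta)=M_\eta=\operatorname{pr}_2^*k(X_\theta^{\sigma_\gamma}).$$
The function field of the $\gamma$th correspondence of $X_\theta$ is the compositum of these two equal fields. So both of its projections are birational. The same argument applies to $Y_\theta$.
\end{proof}

\section{Translations}
\label{sect:tr}

\subsection{Invariants of translational systems}
Invariants arise as fields of definition of orbits.

\begin{lemma}
\label{orbit}
Suppose $X$ has a presentation $(H,F,(h_\gamma))$. Let $x_1,x_2,\dots$ be independent generic points of $X$ over $k$, and let $S_m\subseteq H_\Omega$ be the stabiliser of $(x_1,\dots,x_m)$.
\begin{itemize}
\item[(a)] $\adim(X^m)\geq m\dim X-\dim(H/S_m)$.
\item[(b)] If $\dim S_m=\dim S_{m+1}$, then $k(X^{m+1})$ is algebraic over $\I(X/X^m)$.
\item[(c)] If $S_m=S_{m+1}$, then $k(X^{m+1})=\I(X/X^m)$.
\end{itemize}
\end{lemma}

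\begin{proof}
Let $x=(x_1,\dots,x_m)$, and let $O_m\cong H/S_m$ be its orbit in $F_\Omega^m$. Let $E_m$ be the smallest field of definition of the closure $\overline O_m$ that contains $C$. As $H$ is smooth, $\overline O_m$ is the scheme-theoretic image of the orbit map. So $E_m\subseteq C(x)\subseteq k(X^m)$.

Since $Z_\gamma$ is a graph, we may view $s_\gamma$ as the identity of $k(x)$, and $t_\gamma$ as the endomorphism of $k(x)$ that extends $\sigma_\gamma$ and takes $x$ to $h_\gamma x$. Extend $t_\gamma$ to an automorphism of $\Omega$. It fixes $C$, so it takes $O_m$ to the orbit of $h_\gamma x$, which is again $O_m$. It therefore fixes $E_m$ pointwise. Hence $E_m\subseteq\fix(X^m)$. Since $\trdeg(k(x)/kE_m)\leq\dim O_m$, we get (a).

Suppose $\dim S_m=\dim S_{m+1}$. The orbits in the boundary of $O_{m+1}$ have dimension less than $\dim O_m$, so none of them projects onto $O_m$. The scheme-theoretic fibre of $\overline O_{m+1}$ over $x$ is thus the fibre of $O_{m+1}\to O_m$, namely $S_m/S_{m+1}$. This fibre is defined over $E_{m+1}(x)$ and contains $(x,x_{m+1})$. It is finite in case (b), and a single reduced point in case (c). So $x_{m+1}$ is algebraic, respectively rational, over $E_{m+1}(x)$.
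\end{proof}

\begin{proposition}
\label{triv}
If $X$ is translational, then $\I(X/X^m)=k(X^{m+1})$ for all sufficiently large $m$.
\end{proposition}

\begin{proof}
The conclusion for one $m$ implies it for all larger $m$. By noetherianity the chain of stabilisers in Lemma~\ref{orbit} is eventually constant, so the conclusion holds over $\kb$. Thus, for some $m$, and with $P=X\times X^m$, the field $\kb(P)$ is generated over $\kb(X^m)$ by finitely many invariants. We have to descend to $k$.

Let $c\in k(P)\otimes_k\kb$ be one of these invariants, and write $c=\sum_{i=1}^n f_i\otimes e_i$ with $n$ minimal. Then
$$\sum_i s_\gamma(f_i)\otimes e_i=\sum_i t_\gamma(f_i)\otimes\sigma_\gamma(e_i).$$
The left side is a tensor of rank $n$, so the $s_\gamma(f_i)$ and the $t_\gamma(f_i)$ are bases of the same $k$-vector space. In terms of the column vector $f=(f_i)$, we have $t_\gamma(f)=A_\gamma s_\gamma(f)$ with $A_\gamma\in\operatorname{GL}_n(k)$.

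Let $f^{(0)},f^{(1)},\dots$ be the copies of $f$ on the factors of $P\times P\times\cdots$. Let $\ell$ be maximal such that the vectors $f^{(1)},\dots,f^{(\ell)}$ are linearly independent over $k(P^\ell)$. By symmetry $f^{(0)}=\sum_{j=1}^\ell\lambda_jf^{(j)}$ for some $\lambda_j\in k(P^{\ell+1})$. Applying $s_\gamma$ and $A_\gamma^{-1}t_\gamma$ to this equation gives
$$\sum_js_\gamma(\lambda_j)s_\gamma(f^{(j)})=\sum_jt_\gamma(\lambda_j)s_\gamma(f^{(j)}).$$
The vectors $s_\gamma(f^{(j)})$ have a nonzero $\ell\times\ell$ minor, so each $\lambda_j$ is invariant.

Hence, for $\ell'$ large, $J:=\I(X/X^m\times P^{\ell'})$ contains the entries of $f^{(0)}$ for each of our invariants $c$. So $\kb J=\kb(P^{\ell'+1})$. As $\kb$ is linearly disjoint from $k(P^{\ell'+1})$ over $k$, we conclude that $J=k(P^{\ell'+1})$.
\end{proof}

\subsection{Regularisation}
We use two classical theorems. The first, due to Weil, van den Dries and Hrushovski, says that a group definable in an algebraically closed field is definably isomorphic to an algebraic group~\cite{bou}.

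The second is Weil's regularisation theorem: over any field, an irreducible variety $F$ with a rational action of an algebraic group $H$ is equivariantly birational to a variety with a regular action. See \cite{weil}, \cite[Theorem~1]{ros} and \cite[\S6]{brion}. (It is often stated for $F$ geometrically irreducible. In general, apply that case to $H^0$ over the algebraic closure of the base field in the function field of $F$. Then pass to the open set on which all elements of $H(\Omega)$ are local isomorphisms. This set is $H$-stable, and it is dense because $H/H^0$ is finite.)

\begin{lemma}
\label{reg}
Suppose $C$ is perfect, $F$ is an irreducible variety over $C$, and $H$ is a group definable over $C$ in $\Omega$. Let $a:H\to\bir(F_\Omega)$ be a homomorphism commuting with $\aut(\Omega/C)$. Then, up to a $C$-definable isomorphism of $H$ and a birational change of $F$ over $C$, the group $H$ is algebraic and $a$ is a regular action, both over $C$.
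\end{lemma}

\begin{proof}
There is a definable isomorphism $\iota$ from $H$ to an algebraic group $G$, with $\iota$ and $G$ defined over a finite Galois extension $C'$ of $C$. The Galois conjugates of $\iota$ together give a $C$-definable embedding of $H$ in the Weil restriction $R_{C'/C}(G)$. The image is a constructible subgroup, hence closed, and it is defined over the perfect field $C$. So we may assume that $H$ is an algebraic group over $C$.

For $h\in H$, the map $a(h)$ is fixed by $\aut(\Omega/C(h))$, so it is defined over the perfect closure of $C(h)$. There are only finitely many generic points of $H$ up to conjugacy over $C$. So in characteristic $p$ there is one power $q$ of $p$ such that $a(h)$ is defined over $C(h)^{1/q}$ for all generic $h$. In that case, replace $H$ by its Frobenius twist $H^{(1/q)}$.

Now $a(h)$ is defined over $C(h)$ for generic $h$. Hence $a$ is given at generic points by a rational map $H\times F\dto F$ over $C$, and this is a rational action since $a$ is a homomorphism. Regularise it. The resulting action agrees with $a$ at generic points, and hence everywhere, since each element of $H$ is a product of two generic ones.
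\end{proof}

We next compare Definition~\ref{def:tr} with the definition in~\cite{bms}.

\begin{proposition}
\label{auto}
Suppose $X$ is autonomous and translational. Then, after a birational change of $X$ over $k$, there is an algebraic group $G$ acting faithfully on $X$ over $k$ such that the $Z_\gamma$ are the graphs of elements $g_\gamma\in G(k)$ that generate a Zariski dense subgroup.
\end{proposition}

\begin{proof}
Each $Z_\gamma$ is the graph of a birational map $\alpha_\gamma$ over $k$, as this is true over $\kb$. In a presentation of $X_{\kb}$, the $h_\gamma$ preserve the component $X'$ identified with $X_{\kb}$. Take the closure of the group they generate, and divide by the kernel of its action on $X'$. We get an algebraic group $G'$ acting faithfully on $X'$, and $g'_\gamma\in G'(\kb)$ inducing $\alpha_\gamma$.

The group, its action, and the birational map $X_{\kb}\dto X'$ are defined over a finite extension $k'$ of $k$. The automorphism by which $g'_\gamma$ acts is then defined over $k'$. So the two images of $g'_\gamma$ in $G'(\kb\otimes_{k'}\kb)$ act in the same way, and by faithfulness they are equal. By descent, $g'_\gamma\in G'(k')$.

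Let $\Lambda$ be the subgroup of $G'(k')=R_{k'/k}(G')(k)$ generated by the $g'_\gamma$, and let $G$ be its closure in $R_{k'/k}(G')$. This group is smooth because its rational points are dense. The natural homomorphism $G_{k'}\to G'$ gives a rational action $a$ of $G_{k'}$ on $X_{k'}$. Let $1=e_1,\dots,e_n$ be a basis of $k'/k$. For $f\in k(X)$, write $a^*f=\sum e_if_i$ with the $f_i$ rational functions on $G\times X$ over $k$. Every element of $\Lambda$ acts by a map defined over $k$, and $\Lambda$ is dense, so $f_i=0$ for $i>1$. Thus $a$ is defined over $k$. Regularise it and divide by the kernel.
\end{proof}

\subsection{Recognising translational systems}
The following criterion is the key step in the proof of Theorem~\ref{A}.

\begin{proposition}
\label{crit}
Let $k$ be algebraically closed. Let $X$ and $Y$ be systems whose correspondences are graphs of birational maps $\alpha_\gamma$ and $\beta_\gamma$. Suppose there is a finite tuple $\theta$ from $\fix(X\times Y)$ such that $K=k(X)$ is algebraic over $K_\theta$ and $L=k(Y)$ is algebraic over $L_\theta$. Then $X$ is translational.
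\end{proposition}

\begin{proof}
Note that $C$ is perfect, because $k$ is. Take $X$ and $Y$ affine. Let $b$ be a finite tuple from $k$ listing the coefficients of equations for $X$ and $Y$, and of numerators and denominators for $\theta$. Any tuple $b'$ from $\Omega$ of the same length determines zero sets $X_{b'},Y_{b'}$ and formulas $\theta_{b'}$. Call $b'$ {\em admissible} if $X_{b'}$ and $Y_{b'}$ are irreducible and no denominator of $\theta_{b'}$ vanishes identically on their product. This is a definable condition, by the constructibility of geometric irreducibility in families.

An {\em isomorphism} $b'\to b''$ of admissible tuples is a pair of birational maps $\alpha:X_{b'}\dto X_{b''}$ and $\beta:Y_{b'}\dto Y_{b''}$ over $\Omega$ such that
$$\theta_{b''}\circ(\alpha\times\beta)=\theta_{b'}.$$
It has {\em complexity at most $D$} if all coordinates of $\alpha^{\pm1}$ and $\beta^{\pm1}$ can be written as quotients of polynomials of degree at most $D$. The invariance of $\theta$ says that $(\alpha_\gamma,\beta_\gamma)$ is an isomorphism $b\to\sigma_\gamma(b)$.

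\begin{claim}
\label{bounded}
There is $D\geq1$ such that all isomorphisms between $\aut(\Omega)$-conjugates of $b$ have complexity at most $D$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{bounded}]
By conjugation, inversion, and the symmetry between $X$ and $Y$, it suffices to bound the coordinates of $\alpha$ for isomorphisms $(\alpha,\beta):b\to\rho(b)$ with $\rho\in\aut(\Omega)$.

Take $m$ as in Lemma~\ref{supp}(c). For $y=(y_1,\dots,y_m)$, write $\theta(x,y)$ for the tuple of all the $\theta(x,y_i)$. Let $\xi$ be a coordinate function on $X$. As $\xi$ is algebraic over $K_\theta$, there are polynomials $Q_j$ over $k$ such that, for $(x,y)$ generic in $X\times Y^m$,
$$\sum_{j=0}^nQ_j\big(y,\theta(x,y)\big)\,\xi(x)^j=0,\qquad Q_n\big(y,\theta(x,y)\big)\neq0.$$
Take $(x,y)$ generic over a small field that contains $k$ and $\rho(k)$ and over which $\alpha$ and $\beta$ are defined. Then $(\alpha x,\beta y)$ is generic in $X^\rho\times(Y^\rho)^m$ over $\rho(k)$, and $\theta^\rho(\alpha x,\beta y)=\theta(x,y)$. Hence
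$$\sum_{j=0}^nQ^\rho_j\big(\beta y,\theta(x,y)\big)\,\xi(\alpha x)^j=0,$$
again with nonzero leading coefficient.

Regard $y$ and $\beta y$ as constants. Let $R$ be the homogeneous coordinate ring of the projective closure of $X_\Omega$. Clearing denominators, we see that $w:=\xi\circ\alpha$ satisfies $\sum_j a_jw^j=0$ with $a_n\neq0$, where the $a_j\in R$ are forms of a degree $D_1$ independent of $\rho,\alpha,\beta$. So $a_nw$ is homogeneous of degree $D_1$ and integral over $R$. The normalisation $R'$ of $R$ is a finite graded $R$-module, so we can fix a nonzero form $c\in R$ with $cR'\subseteq R$. Then $w=(ca_nw)/(ca_n)$ is a quotient of forms of degree $D_1+\deg c$.
\end{proof}

Isomorphisms of complexity at most $D$ are described by tuples of coefficients of fixed length. It is a first-order condition that such a tuple describes an isomorphism $b'\to b''$, that two tuples describe the same isomorphism, or that one describes the composite of two others. Indeed, each of these conditions says that certain formulas are defined somewhere, and satisfy certain equations wherever they are defined.

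Consider the following first-order property of a triple $(b',b'',b''')$: all three are admissible, and every composite $b'\to b''\to b'''$ of isomorphisms of complexity at most $D$ has complexity at most $D$. By Claim~\ref{bounded}, it holds for all triples of realisations of the type of $b$ over $C$. By compactness it holds on $B^3$ for some $C$-definable set $B$ containing $b$. Using elimination of imaginaries, we obtain a $C$-definable groupoid whose objects are the elements of $B$ and whose arrows are the isomorphisms of complexity at most $D$.

Let $B_0\subseteq B$ be the set of objects joined to $b$ by an arrow, and let $e$ be its canonical parameter. As $B_0$ is definable over $k$, the tuple $e$ lies in $k$. Extend $\sigma_\gamma$ to an automorphism of $\Omega$. It preserves the groupoid, so it takes $B_0$ to the class of $\sigma_\gamma(b)$. That class is $B_0$, because $(\alpha_\gamma,\beta_\gamma)$ is an arrow by Claim~\ref{bounded}. Hence $\sigma_\gamma(e)=e$ for all $\gamma$, and $B_0$ is definable over $C$. So $B_0$ contains a tuple $b_1$ algebraic over $C$, together with all its distinct conjugates $b_1,\dots,b_\ell$ over $C$.

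The set $F:=\bigcup_i\{b_i\}\times X_{b_i}$ is an irreducible variety over $C$. Let $H$ be the group whose elements are the sets of $\ell$ arrows in which each $b_i$ occurs once as a source and once as a target. It is definable over $C$. Through the first components of the arrows it acts on $F_\Omega$ by birational maps, compatibly with $\aut(\Omega/C)$.

As $k$ is algebraically closed, there is an arrow $u:b\to b_1$ defined over $k$. Use its first component to identify $X$ birationally with the component $\{b_1\}\times X_{b_1}$ of $F_k$. Then $\alpha_\gamma$ becomes the first component of the arrow
$$u^{\sigma_\gamma}\circ(\alpha_\gamma,\beta_\gamma)\circ u^{-1}:\ b_1\longrightarrow\sigma_\gamma(b_1).$$
Complete this arrow to an element $h_\gamma\in H$ by adding its inverse if $\sigma_\gamma(b_1)\neq b_1$, and identity arrows at the remaining $b_i$. This element is defined over $k$. Lemma~\ref{reg} now turns $(H,F,(h_\gamma))$ into a presentation of $X$.
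\end{proof}

\section{The proof}
\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $K=k(X)$. Let $K_\tr$ be the compositum of the fields $K_\theta$, where $Y$ ranges over all systems and $\theta$ over $\fix(X\times Y)$. Let $X_\tr$ be the corresponding quotient. By Lemma~\ref{supp}(a), every invariant on $X\times Y$ lies in $k(X_\tr\times Y_\tr)$. This is (b).

The field $K_\tr$ is finitely generated over $k$, so finitely many pairs $(Y_i,\theta_i)$ suffice to generate it. Put $Y=\prod Y_i$ and $\theta=(\theta_i)$. By Lemma~\ref{supp}(a), $K_\tr=K_\theta$. By Lemmas~\ref{supp} and~\ref{birat}, the triple $(X_\theta,Y_\theta,\theta)$ satisfies the hypotheses of Proposition~\ref{crit} after base extension to $\kb$. So $X_\tr$ is translational.

Let $X'$ be any translational quotient of $X$. By Proposition~\ref{triv} and (b), for $m$ large and $Y'=(X')^m$ we have
$$k(X')\subseteq\I(X'/Y')\subseteq\I(X/Y')\subseteq K_\tr\cdot k(Y').$$
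By~\eqref{cap}, $k(X')\subseteq K_\tr$. This proves (a).

In (c), the inclusion from left to right follows from (b). The other inclusion follows from Proposition~\ref{triv} applied to $X_\tr$.

For (d), suppose $Z_\gamma$ is the graph of $\phi_\gamma:X\dto X^{\sigma_\gamma}$. Let $K_1=k(X_1)$ be the relative algebraic closure of $K_\theta$ in $K$. By Lemma~\ref{birat}, the $k$-embedding $\phi_\gamma^*:k(X^{\sigma_\gamma})\to K$ takes $k(X_\theta^{\sigma_\gamma})$ onto $K_\theta$. It therefore takes $k(X_1^{\sigma_\gamma})$ to an extension of $K_\theta$ of degree $[K_1:K_\theta]$ inside $K$, which must be $K_1$. So the correspondences of $X_1$ are graphs of birational maps. Proposition~\ref{crit}, applied to $(X_1,Y_\theta,\theta)$ over $\kb$, shows that $X_1$ is translational. By (a), $K_1=K_\tr$.

Finally, (a) gives $\tdim(X)=\dim X_\tr$. By Lemma~\ref{ld}(a), part (b) gives $\sadim(X)\leq\dim X_\tr$, and part (c) gives equality.
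\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Equip $k$ with the automorphism $\sigma(a)=a^{1/q}$, so that $C=\mathbb F_q$. Make $X$ a system by taking $Z\subseteq X\times X^\sigma$ to be the locus over $k$ of $(x,\phi(x)^{1/q})$, where $x$ is generic. Its invariants are the $f$ with $f\circ\phi=f^q$. This construction commutes with products. By Theorem~\ref{A}(b),
$$\adim(X)+\adim(Y)\leq\adim(X\times Y)\leq\dim X_\tr+\dim Y_\tr.$$
So it suffices to show that every translational system $X'$ over $(k,\sigma)$ satisfies $\adim(X')=\dim X'$.

Let $(H,F,h)$ be a presentation of $X'$, and let $\Fr$ be the $q$-power Frobenius of $H$. We use Lang's argument~\cite{lang}. The group $H^0$ acts on the component $H^0h$ by $v*y=vy\Fr(v)^{-1}$. All orbit maps are \'etale, since $\Fr$ has zero differential. So all orbits are open, and the action is transitive. Choose $v\in H^0(k)$ such that $h_0:=vh\Fr(v)^{-1}$ lies in $H(\mathbb F_{q^a})$ for some $a$.

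Let $x$ be generic in $X'$, and let $t$ be the endomorphism of $k(x)$ extending $\sigma$ with $t(x)=hx$. Put $x'=\Fr(v)x$. Then $k(x')=k(x)$ and $t(x')=vhx=h_0x'$. Hence $t^a(x')=h_1x'$ for an element $h_1$ of the finite group $H(\mathbb F_{q^a})$, which $t^a$ fixes. So some power of $t$ fixes $x'$. Each coordinate of $x'$ then has a finite $t$-orbit, whose symmetric functions are invariant. Thus $k(X')$ is algebraic over $k\fix(X')$, as required.
\end{proof}

\section{Cartesian powers}
\label{sect:powers}

\subsection{Computing the stabilised algebraic dimension}

\begin{proof}[Proof of the bounds in Theorem~\ref{B}]
Apply Proposition~\ref{auto} to $X_\tr$. We get a commutative algebraic group $G$ acting faithfully on $X_\tr$, with a dense subgroup generated by $r$ elements. The intersection $\Lambda$ of this subgroup with $G^0$ is dense in $G^0$, and is also generated by $r$ elements. Let $x_i\in X_\tr$ and $S_m$ be as in Lemma~\ref{orbit}. By that lemma, Theorem~\ref{A}(b) and Lemma~\ref{ld}(a), it suffices to prove that $S_{N-1}$ is trivial, and that $S_1$ is finite in positive characteristic. We may work over $\kb$, and we may assume that $S_1$ is nontrivial.

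The fixed points of a subgroup scheme form a closed subscheme. So faithfulness gives the following.
\begin{itemize}
\item[($*$)] Let $k_1\supseteq k$ be small, and let $x$ be generic in $X_\tr$ over $k_1$. Then the stabiliser of $x$ contains no nontrivial subgroup scheme defined over $k_1$. Likewise, its Lie algebra contains no nonzero vector defined over $k_1$.
\end{itemize}
In particular $S_{m+1}\neq S_m$ whenever $S_m$ is nontrivial. If the orbit of $x_1$ were dense, it would contain $x_2$, and commutativity would give $S_2=S_1$. Hence
\begin{equation}
\label{notdense}
\dim G-\dim S_1\leq\dim X_\tr-1\leq d-1.
\end{equation}
By Chevalley's theorem, $G^0$ is an extension of an abelian variety $A$ by $T\times U$, where $T$ is a torus and $U$ is connected unipotent. Let $g=\dim A$.

Suppose first that the characteristic is zero. All torsion points of $G$ are defined over $\kb$, so $S_1$ is torsion-free by ($*$). A torsion-free commutative algebraic group in characteristic zero is a vector group. So the $S_m$ are linear subspaces of $U$, and $S_1\neq U$ by ($*$). Their dimensions strictly decrease until they vanish, so $S_{\dim U}$ is trivial. Also $\dim G-\dim S_1\geq g+1$, so~\eqref{notdense} gives $g\leq d-2$.

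It remains to bound $\dim U$. The extension $G^0/T$ of $A$ by $U$ gives an exact sequence of vector spaces
$$\Hom(G^0/T,\Ga)\longrightarrow\Hom(U,\Ga)\longrightarrow\Ext(A,\Ga).$$
The first term has dimension at most $r$, since a homomorphism is determined by its values on generators of $\Lambda$. The last term is $H^1(A,\mathcal O_A)$, of dimension $g$; see \cite[Chapter~VII]{serre}. Hence $\dim U\leq g+r\leq d+r-2\leq N-1$, as required.

Now suppose that the characteristic is $p>0$. For each $j$, the connected group $G^0/p^jG^0$ has a dense finite subgroup, namely the image of $\Lambda$, and so is trivial. Thus multiplication by $p^j$ is an isogeny of $G^0$. This forces $U=0$, so $G^0$ is semiabelian. Again all torsion points of $G$ are defined over $\kb$, and $S_1(\Omega)$ is torsion-free by ($*$). Every positive-dimensional closed subgroup of a semiabelian variety has nontrivial torsion. So $S_1(\Omega)$ is trivial, that is, $S_1$ is infinitesimal. In particular it is finite, and~\eqref{notdense} gives $g\leq d-1$.

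Since $G$ is commutative, the map $v\mapsto v^{[p]}$ on $\Lie(G_\Omega)$ is $p$-linear. Its kernel $V$ is a subspace defined over $\kb$. It meets $\Lie(T_\Omega)$ trivially, so $\dim V\leq g$. By ($*$), the chain
$$V\supseteq V\cap\Lie(S_1)\supseteq V\cap\Lie(S_2)\supseteq\cdots$$
strictly decreases until it vanishes. As $g\leq N-1$, we get $V\cap\Lie(S_{N-1})=0$. So the $p$-linear map is bijective on $\Lie(S_{N-1})$, and this space is spanned by solutions of $v^{[p]}=v$. That equation has finitely many solutions in $\Lie(G_\Omega)$, all defined over $\kb$. By ($*$), no nonzero one lies in $\Lie(S_1)$. Hence $\Lie(S_{N-1})=0$, and the infinitesimal group $S_{N-1}$ is trivial.
\end{proof}

The proof suggests how to attain the bound: divide a group by a moving subgroup. Such families of vector extensions were used by Chatzidakis and Hrushovski~\cite[\S3]{ch2} as a counterexample to descent. In positive characteristic the construction is that of Moret-Bailly~\cite{mb}.

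\begin{proof}[Proof of optimality in Theorem~\ref{B}]
Put $n=N-1$. By the hypothesis on $k$, the group $E(k)$ has infinite rank for every elliptic curve $E$ over $k$ \cite[Theorem~10.1]{fj}. So for any $g$ there is a point $P\in E^g(k)$ whose coordinates are independent over $\operatorname{End}(E)$. Such a point generates a dense subgroup of $E^g$.

In characteristic zero, take $g=d-2$. Let $A^\natural$ be the universal vector extension of $A=E^g$. It is an extension of $A$ by $\Ga^g$ with $\Hom(A^\natural,\Ga)=0$. Put $G=A^\natural\times\Ga^r$, and let $U\cong\Ga^n$ be the kernel of $G\to A$. Let $\widetilde P\in A^\natural(k)$ lift $P$, and let $e_1,\dots,e_r$ be the standard basis of $\Ga^r$. The elements
$$(\widetilde P,e_1),\ (0,e_2),\ \dots,\ (0,e_r)$$
generate a dense subgroup. Indeed, its closure $G'$ maps onto $A$, so $G/G'$ is a vector group, and no nonzero homomorphism $G\to\Ga$ kills all these elements.

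In characteristic $p$, take $g=d-1$ and $E$ supersingular. Put $G=E^g$, with generators $P,0,\dots,0$. Let $U\cong\alpha_p^n$ be the kernel of Frobenius on $G$.

In both cases, consider the flat subgroup scheme
$$\mathcal U=\Big\{(u,z)\in U\times\mathbb A^1:\ \sum_{i=0}^{n-1}u_iz^i=0\Big\}$$
of $G\times\mathbb A^1$ over $\mathbb A^1$, and set $X=(G\times\mathbb A^1)/\mathcal U$. This is a torsor under $\Ga$, respectively $\alpha_p$, over $(G/U)\times\mathbb A^1$. It is integral, being covered faithfully flatly by $G\times\mathbb A^1$, and it has dimension $d$. The $r$ generators make $X$ a translational system, so $X_\tr=X$.

Let $x=(x_1,\dots,x_n)$ be generic in $X^n$, with $x_j$ lying over $z_j\in\mathbb A^1$. Let $v\in\Lie(U_\Omega)=\Omega^n$ be the vector of coefficients of the polynomial $\prod_{j<n}(z-z_j)$. The vector field induced by $v$ vanishes at $x_1,\dots,x_{n-1}$ but not at $x_n$. Its value at $x$ is therefore a nonzero derivation $k(X^n)\to\Omega$ that kills $k(x_1,\dots,x_{n-1})$. It also kills $\fix(X^n)$, whose elements are $G$-invariant by density. Hence $\I(X/X^{n-1})\neq k(X^n)$, and (i) fails. In characteristic zero the derivation shows that this extension is transcendental, so (ii) fails by Lemma~\ref{ld}(a).
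\end{proof}

\begin{remark}
\label{nobound}
In characteristic zero, let $X=\mathbb A^2$ with the two maps
$$(z,w)\mapsto(z+1,w),\qquad(z,w)\mapsto(z,w+z^{n-1}).$$
They generate a dense subgroup of the algebraic group of maps $(z,w)\mapsto(z+a,w+u(z))$ with $\deg u<n$. So $\sadim(X)=2$. The derivation used above shows that $\adim(X^n)-\adim(X^{n-1})<2$. As $n$ is arbitrary, commutativity cannot be dropped from Theorem~\ref{B}.
\end{remark}

\subsection{Detecting invariants}
We use the following theorem: a connected algebraic group acting on an irreducible variety $V$ of dimension $e\geq1$, over an algebraically closed field, has no dense orbit on $V^{e+3}$. See~\cite{fm} for characteristic zero and \cite[Theorem~2.9(a) and Corollary~2.10]{kr} in general.

\begin{proof}[Proof of Corollary~\ref{C}]
If $\adim(X^{d+3})>0$, then $\adim(X^n)-\adim(X^{n-1})>0$ for some $n\geq1$, so $\sadim(X)>0$. Conversely, suppose $e:=\sadim(X)>0$. By Theorem~\ref{A}, $X_\tr$ has dimension $e\leq d$ and has a presentation $(H,F,(h_\gamma))$ over $\kb$. The group $H^0$ acts on the component $(X_\tr)_{\kb}$, and has no dense orbit on its $(e+3)$rd power. By Lemmas~\ref{orbit}(a) and~\ref{ld}(b),
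$$\adim(X^{d+3})\geq\adim(X_\tr^{e+3})>0.$$

For optimality, fix an algebraically closed field $k_0$ and independent generic points $A_i$ of $\operatorname{PGL}_{d+1}$ over $k_0$, for $i\in\mathbb Z$. Let $k$ be the algebraic closure of $k_0(A_i:i\in\mathbb Z)$. Let $\sigma$ be a $k_0$-automorphism of $k$ with $\sigma(A_i)=A_{i+1}$. The system $X=(\mathbb P^d,A_0)$ is translational, so $\sadim(X)=d$.

Projective frames identify $X^{d+2}$ birationally with $\operatorname{PGL}_{d+1}$. If $B$ is a generic point of the latter over $k$, then $\fix(X^{d+2})$ is the fixed field of the automorphism $t$ of $k(B)$ that extends $\sigma$ and takes $B$ to $A_0B$. Put $B_i=t^i(B)$, so that $B_{i+1}=A_iB_i$. Over $k_0$, the points $B_{-n},\dots,B_n$ generate the same field as $B,A_{-n},\dots,A_{n-1}$. Hence the $B_i$ are independent generic points over $k_0$, and $k(B)$ is algebraic over the field they generate.

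An invariant $f$ is algebraic over $k_0(B_{-n},\dots,B_n)$ for some $n$. Applying $t^{2n+1}$, we see that it is also algebraic over $k_0(B_{n+1},\dots,B_{3n+1})$. These two fields are independent over $k_0$, so $f\in k_0$. Thus $\adim(X^{d+2})=0$.
\end{proof}

\end{document}
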